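\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{main}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathbf M}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. #2.}}

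\title[Semistability in every codimension]{Semistability in every codimension for log canonical pairs with nef anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\S1. Introduction}

This note gives a structure theorem for dominant rational maps $f:X\rat Y$, where $(X,D)$ is a projective log canonical pair, $-(K_X+D)$ is nef, and $Y$ is not uniruled. Qi Zhang \cite{Z} proved that $\kappa(Y)=0$ and that $f$ is semistable in codimension one. In higher codimension, $f$ can have indeterminacy that no quasi-\'etale cover and no change of the model of $Y$ removes, even when $(X,D)$ is log smooth. We show that $f$ becomes a flat morphism with semi-log canonical fibers once tori are allowed as covering groups along with finite groups. The terminology is recalled in Definition 1.

\begin{main}
Let $(X,D)$ be a projective log canonical pair, where $D$ is an effective $\Q$-divisor and $-(K_X+D)$ is nef. Let $f:X\rat Y$ be a dominant, almost holomorphic map to a projective variety which is not uniruled. Then there is a commutative diagram
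\[
\begin{tikzcd}
\hat X\ar[r,"p"]\ar[d,"\hat f"'] & X'\ar[r,"\nu"]\ar[d,dashed,"f'"] & X\ar[d,dashed,"f"]\\
\hat Y\ar[r,dashed] & Y'\ar[r,dashed] & Y
\end{tikzcd}
\]
with the following properties.
\begin{enumerate}
\item $\nu$ is finite and quasi-\'etale, $f'$ has connected fibers, and $Y'\rat Y$ is generically finite. The variety $Y'$ is projective and terminal, and $K_{Y'}\sim0$.
\item $p$ is a quasi-torsor under an algebraic torus $T$. The $T$-variety $\hat Y$ is locally factorial and canonical, and $K_{\hat Y}\sim0$. It contains $Y^*\times T$ as an open set for some dense open $Y^*\subset Y'$, and over this set $\hat f=f'\times\mathrm{id}_T$.
\item Let $\hat D$ be the pull-back of $D$. Then $\hat f:(\hat X,\hat D)\to\hat Y$ is a surjective, $T$-equivariant, locally stable morphism. In particular, it is flat, and all its fibers are reduced and semi-log canonical.
\end{enumerate}
\end{main}

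\begin{remark}
If $X$ is of klt type, every dominant map to $Y$ is almost holomorphic \cite{HM}. So the theorem applies to all the maps in Zhang's theorem after passing to a dlt model. On $X$ itself the hypothesis is necessary. Indeed, $\hat Y$ is canonical, so the closures of the general fibers of $\hat Y\rat Y'$ are pairwise disjoint by \cite{HM}. Their preimages in $\hat X$ are disjoint, closed and $T$-invariant, so they have disjoint images in $X'$. The cone over an elliptic curve shows that the hypothesis can fail.
\end{remark}

\begin{remark}
The closest earlier results are of two kinds. For klt pairs, the maximal rationally connected (MRC) fibration becomes a locally constant morphism on a quasi-\'etale cover. This is due to Matsumura--Wang \cite{MW}, following \cite{Cao,CH,CCM}, and it was extended to generalized klt pairs in \cite{MWWZ}. Koll\'ar--Larsen \cite{KL} had described all maps from Calabi--Yau varieties to non-uniruled varieties. For log canonical pairs, Bernasconi--Filipazzi--Patakfalvi--Tsakanikas \cite[Theorem 1.5]{BFPT} proved that the Albanese morphism is locally stable. In that case one starts with a morphism to a smooth base, and our torus is trivial. The Main Theorem treats every non-uniruled base, and in particular the MRC fibration of a log canonical pair.
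\end{remark}

\begin{corollary}
Let $(X,D)$ be as in the Main Theorem, with $X$ smooth, and let $f:X\rat Y$ be any dominant map to a non-uniruled variety. Then $\nu$ is \'etale, and $f'$ extends to a locally stable morphism from $(X',\nu^*D)$ onto a smooth algebraic stack $[\hat Y/T]$. This stack is birational to $Y'$ and has trivial canonical bundle.
\end{corollary}

One can also stay among projective varieties, at the cost of a small modification.

\begin{corollary}
In the Main Theorem, $f'$ is birational to an equidimensional morphism $X^+\to Y^+$ of normal projective varieties such that $X^+$ is isomorphic to $X'$ in codimension one, $Y^+$ is $\Q$-factorial and canonical, and $K_{Y^+}\sim0$. Over the locally factorial locus of $Y^+$ this morphism is flat with reduced fibers.
\end{corollary}

\begin{corollary}
In the Main Theorem, assume that $f$ has connected fibers, that $Y$ is terminal and locally factorial with $K_Y\sim0$, and that $Y_\reg$ is simply connected. If $f$ is a morphism, or if $Y$ has Picard number one, then $f:(X,D)\to Y$ is itself a locally stable morphism.
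\end{corollary}

\begin{remark}
The torus cannot be omitted. At the end of \S2 we give a smooth simply connected fourfold with a smooth anticanonical divisor whose MRC fibration is not represented by any morphism. Local stability cannot be replaced by local triviality, since the fibers may be reducible and may vary birationally \cite{BFPT}. We do not claim that $\hat f$ is proper.
\end{remark}

In the proof, $Y'=A\times Y_1$ with $A$ abelian, and $\hat Y$ is an open subset of the product of $A$ with the spectrum of a Cox ring of $Y_1$. We first refine Zhang's positivity argument to an inequality between log discrepancies. The finite cover comes from the klt structure theorem, applied to a minimal log canonical center. The main points are Lemma 5, which shows that $\hat f$ is defined everywhere, and Lemma 6, which gives flatness. Both are proved by induction on the dimension, using a minimal model program (MMP) in which every contracted curve meets the reduced boundary.

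\section*{\S2. Proofs}

We work over $\C$.

\begin{definition}
(1) A dominant map $X\rat Y$ is \emph{almost holomorphic} if it restricts to a proper morphism between dense open sets. It \emph{has connected fibers} if $\C(Y)$ is algebraically closed in $\C(X)$.

(2) A \emph{quasi-torsor} under $T$ (cf.\ \cite{BM}) is a good quotient $p:\hat X\to X$ of normal varieties which is a principal $T$-bundle over $X_\reg$, and for which $\hat X\setminus p^{-1}(X_\reg)$ has codimension at least two. Then $K_{\hat X}=p^*K_X$.

(3) Let $U$ be normal with $K_U$ Cartier. A morphism $(X,D)\to U$ is \emph{locally stable} \cite[4.7]{K2} if it is flat, $K_X+D$ is $\Q$-Cartier, and every fiber $(X_u,D_u)$ is semi-log canonical. This includes the requirement that $\Supp D$ contain no generic point and no codimension one singular point of $X_u$.
\end{definition}

A \emph{g-pair} $(X,B,\M)$ is a generalized pair \cite{BZ} with rational coefficients and $B\ge0$. It is \emph{Calabi--Yau} if it is lc and $K_X+B+\M_X\sim_\Q0$. We regard $(X,D)$ as a Calabi--Yau g-pair whose nef part is $M=-(K_X+D)$.

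A \emph{valuation} is either trivial or a positive rational multiple of a divisorial valuation. This class is stable under restriction to subfields. We write $a_X(v)$ for the log discrepancy with respect to the given g-pair on $X$. It is homogeneous in $v$, and it is zero for the trivial valuation. We use the following known facts.

\begin{enumerate}
\item[(F1)] Let $X\to Z$ be projective. Suppose either that $(X,B,\M)$ is lc, $X$ is $\Q$-factorial klt and $H$ is ample over $Z$, or that $(X,B,\M)$ is klt and $H$ is nef and big over $Z$. Then $B+\M_X+H\sim_{\Q,Z}\Delta+H'$, where $\Delta,H'\ge0$, $H'$ is ample over $Z$ and $(X,\Delta+H')$ is klt \cite[proof of Lemma 4.4]{BZ}. So \cite{BCHM}, the base point free theorem and Kawamata--Viehweg vanishing apply to $K_X+B+\M_X+H$.
\item[(F2)] If $X\to Z$ is a contraction from a projective Calabi--Yau g-pair, then $Z$ carries a Calabi--Yau g-pair with $a_Z(w)=\min\{a_X(v): v|_Z=w\}$ \cite[Theorem 1.4]{F}.
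\item[(F3)] Let $X\to U$ be a contraction from a Calabi--Yau g-pair all of whose lc centers dominate $U$. Consider the minimal lc centers of its dlt models, or of its log smooth crepant models projective over $U$, with the structures given by adjunction. They are all birational over $U$, by maps preserving log discrepancies (\cite[\S4.4]{K1}, \cite[Theorem 1.4]{FS}). We call any of them the \emph{source}. A klt g-pair is its own source.
\item[(F4)] Let $g:(X,D)\to U$ be a dominant morphism with $U$ smooth. If $(X,D+g^*\Sigma)$ is lc for every snc divisor $\Sigma$ on every open subset of $U$, then $g$ is locally stable \cite[4.54, 4.55]{K2}.
\item[(F5)] On a $\Q$-factorial klt variety, $\OO(N)$ is Cohen--Macaulay for every Weil divisor $N$ \cite[5.25]{KM}.
\end{enumerate}

\medskip\noindent{\it Proof of the Main Theorem.}
We may assume that $\dim Y>0$. Replacing $\C(Y)$ by its algebraic closure in $\C(X)$, we may also assume that $f$ has connected fibers.

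\step{1}{An inequality of log discrepancies}
Let $X\rat U$ be a dominant map from a g-pair to a variety with canonical singularities, and assume that it is a morphism or that $U$ is projective. We consider the condition
\[
a_X(v)\ge a_U(v|_U)\quad\text{for every valuation $v$ centered on $X$.}\tag{$*$}
\]
It implies that all lc places are horizontal. It also implies that every vertical prime divisor $Q\subset X$ satisfies $a_X(Q)=1$ and $\ord_Q|_U=\ord_P$, where $a_U(P)=1$. If $U$ is terminal, then $P$ is a divisor on $U$.

\begin{lemma}
Let $(X,D)$ be a projective lc pair with $-(K_X+D)$ nef, and let $X\rat Y$ be a dominant map with connected fibers to a non-uniruled variety. Then $Y$ has a $\Q$-factorial terminal projective model with torsion canonical class, and $(*)$ holds for every such model.
\end{lemma}

\begin{proof}
We adapt the argument of \cite{Z}. Passing to a dlt model, assume that $X$ is $\Q$-factorial. Fix a vertical valuation $v$. Choose a log resolution $\pi:\tilde X\to X$ and a neat model $g:\tilde X\to\tilde Y$ of the map, with $\tilde Y$ smooth, on which $v$ and $v|_Y$ are given by divisors. In particular, every $g$-exceptional divisor is $\pi$-exceptional.

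Write $K_{\tilde X}+\tilde D=\pi^*(K_X+D)$, and let $\Delta$ be the horizontal positive part of $\tilde D$. Put $\Ram(g)=\sum(m_Q-1)Q$. Here $Q$ runs over the prime divisors which map onto divisors, and $m_Q$ is the multiplicity of $Q$ in $g^*g(Q)$.

By \cite[Theorem 2.11]{CP}, $K_{\tilde X/\tilde Y}+\Theta-\Ram(g)$ is pseudo-effective whenever $\Theta$ is a horizontal snc boundary and $K_{\tilde X}+\Theta$ is pseudo-effective on the general fiber. We take for $\Theta$ the sum of $\Delta$ and a general member of $|\pi^*M+\epsilon H|_\Q$, with $H$ ample, and let $\epsilon\to0$. This shows that
\[
\Psi=\Delta-\tilde D-\Ram(g)-g^*K_{\tilde Y}
\]
is pseudo-effective. So is $K_{\tilde Y}$, by \cite{BDPP}, and $\pi_*(\tilde D-\Delta+\Ram(g))$ is effective. Hence $\pi_*g^*K_{\tilde Y}\equiv0$, and $g^*K_{\tilde Y}$ is numerically equivalent to a $\pi$-exceptional divisor. A pseudo-effective exceptional divisor is effective \cite[Corollary 13]{KL}. Thus $\kappa_\sigma(\tilde Y)=0$, and the required model $Y$ exists by \cite{Dr,G}.

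Now $K_{\tilde Y}\sim_\Q\sum(a_Y(P)-1)P$. Substituting this into $\Psi$ gives a divisor $\Psi_0\sim_\Q\Psi$. Its coefficient at a horizontal divisor of $X$ is $0$. Its coefficient at a divisor $Q$ mapping onto a divisor $P$ is
\[
(a_X(Q)-1)-(m_Q-1)-m_Q(a_Y(P)-1)=a_X(Q)-m_Qa_Y(P).
\]
This is at most $0$ when $Q$ is a divisor on $X$. So $\pi_*\Psi_0\le0$, and pseudo-effectivity forces $\pi_*\Psi_0=0$. By \cite[Corollary 13]{KL} again, $\Psi_0\ge0$. This gives $(*)$ for $v$.
\end{proof}

From now on $Y$ denotes a model as in Lemma 1.

\begin{lemma}
Let $(X,B,\M)$ be dlt, let $X\rat U$ satisfy $(*)$, and let $S$ be a component of $\lfloor B\rfloor$.
\begin{enumerate}
\item The g-pair on $S$ given by adjunction satisfies $(*)$.
\item Assume that $X$ is $\Q$-factorial and $K_U\sim0$. Let $U'\to U$ be a terminalization, and let $\Gamma\subset S$ be a vertical prime divisor. Then $X\rat U'$ is a smooth morphism at the generic point of $\Gamma$, and it maps $\Gamma$ dominantly to a divisor.
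\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma$ be a divisor over $S$ with $\ord_\Gamma|_U=c\ord_P$ and $c>0$. Take a log resolution $\tilde X$ with a morphism $g$ to a smooth model of $U$ containing $P$. We may assume that $\M$ descends to $\tilde X$, that $\Gamma$ is a divisor on the strict transform of $S$, and that $g^*P$ and the crepant boundary together have snc support. Exactly one component $E$ of $g^*P$ contains $\Gamma$. It dominates $P$ and has multiplicity $c$. So $a_S(\Gamma)=a_X(E)\ge c\,a_U(P)$.

(2) Write $g:X\rat U'$, and let $x\in\Gamma$ be general. By (1), $a_S(\Gamma)=1$, the image of $\Gamma$ is a divisor, and $g|_S$ is smooth at $x$. As $\Gamma$ does not occur in the different, $X$ is smooth at $x$. The pull-back of the volume form of $U'$ is holomorphic near $x$, closed and decomposable. Its restriction to $S$ does not vanish at $x$. So its kernel is the relative tangent bundle of a local analytic submersion $q$, and $q|_S$ is a submersion too. The map $g$ is constant on general fibers of $q$. If $\sigma$ is a local section of $q|_S$ through $x$, then $g=g|_S\circ\sigma\circ q$. Hence $g$ is holomorphic and submersive at $x$.
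\end{proof}

\step{2}{Models which are projective over the base}
By a \emph{model over} a quasi-projective canonical variety $U$ we mean a Calabi--Yau g-pair $(W,B,\M)$ with a contraction $W\to U$ such that $W$ is $\Q$-factorial klt, $(*)$ holds, and no divisor of $W$ maps into codimension two.

Call a prime divisor of $Y$ \emph{missed} if it is not the image of a prime divisor of $X$. There are finitely many of these. Let $Y^\circ\subset Y_\reg$ be a dense open set which meets none of them, and let $X^\circ\subset X$ be the open set where $f$ is a morphism to $Y^\circ$. Let $U^\circ\to Y^\circ$ be a torsor under $T=\mathbb G_m^r$, where $r\ge0$. Suppose that $U^\circ$ is an open subset of a quasi-projective canonical variety $U$, with complement of codimension at least two. Put
\[
\hat X^\circ=X^\circ\times_{Y^\circ}U^\circ .
\]

Let $(\PP,\partial)$ be $(\PP^1)^r$ with its toric boundary. A generic trivialization of the torsor makes $U$ birational to $Y\times(\PP,\partial)$. It also makes $\hat X^\circ$, with the pull-back of $D$, birational to $(X,D)\times(\PP,\partial)$. These maps preserve log discrepancies, because the invariant form $dt/t$ on $T$ generates the relative canonical sheaf of a torsor. Fix an ample divisor $H$ on $X$. We use the same letter for its pull-backs.

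\begin{lemma}
There is a model $g:W\to U$ over $U$ which is birational to $\hat X^\circ\to U$ and has the log discrepancies of $(X,D)\times(\PP,\partial)$. It carries a $g$-semiample $\Q$-divisor $H_W$ such that, for all sufficiently divisible $k$, the sheaf $g_*\OO_W(kH_W)$ is the direct image of $\OO_{\hat X^\circ}(kH)$.
\end{lemma}

\begin{proof}
We first check $(*)$. Let $C$ be an elliptic curve, and choose a finite map $C^r\to\PP$. For a valuation $v$ of $\C(X\times C^r)$, the log discrepancies of $(X,D)\times C^r$ and of $(X,D)\times(\PP,\partial)$ differ by $v(\varphi)$. Here $\varphi\in\C(C^r)$ is the ratio of $dt/t$ and the volume form of $C^r$. The same holds with $Y$ in place of $(X,D)$. So $(*)$ follows from Lemma 1 for $X\times C^r\rat Y\times C^r$.

Take a sufficiently high log smooth crepant model $(\tilde X,\tilde B)$ which is projective over $U$, maps to $X\times\PP$, and has an open subset proper over $\hat X^\circ$. Let $E_j$ be its prime divisors which are neither lc places nor divisors of $\hat X^\circ$. Define $\Delta$ by raising the coefficients of the $E_j$ in $\tilde B$ to a rational number slightly less than $1$. Then $\Delta$ is a boundary, and $F=\Delta-\tilde B$ is effective with support $\bigcup E_j$.

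We claim that $F=N_\sigma(F/U)$, in the notation of \cite[III.4]{N}. The divisor $F-N_\sigma(F/U)$ lies between $0$ and $F$, and it is a limit of divisors movable over $U$. Since $f$ is almost holomorphic, $\hat X^\circ$ is proper over a dense open set $U^*\subset U$, and over $U^*$ the divisor $F$ is exceptional over $\hat X^\circ$. Restricting to a very general fiber, we see that $F-N_\sigma(F/U)$ is vertical. It is very exceptional over $U$, because every prime divisor of $U$ is the image of a divisor of $\hat X^\circ$. So it is zero by \cite[Lemma 3.3]{B}.

Let $\epsilon>0$ be small and rational, and let $H_\epsilon\in|M+\epsilon H|_\Q$ be general. Then $(\tilde X,\Delta+H_\epsilon)$ is dlt, and
\[
K_{\tilde X}+\Delta+H_\epsilon\sim_\Q F+\epsilon H .
\]
Its lc centers are horizontal by $(*)$. Over $U^*$ it has a good minimal model, namely a dlt model of $\hat X^\circ$. By \cite[Theorem 1.1]{HX}, these two properties imply that it has a good minimal model $W$ over $U$. By the claim and the lower semicontinuity of $N_\sigma$, all the $E_j$ are contracted on $W$ when $\epsilon$ is small.

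Thus the push-forward of $\tilde B$ is effective, and each divisor of $W$ is either a divisor of $\hat X^\circ$ or a horizontal lc place. So $W$ is a model over $U$. The push-forward $H_W$ of $H$ is $g$-semiample. Over an open subset of $U$, a section of $kH_W$ is a section of $k(H+F/\epsilon)$ on $\tilde X$, so it gives a section of $kH$ on $\hat X^\circ$. The converse holds because every divisor of $W$ has a center on $\hat X^\circ$.
\end{proof}

\step{3}{The finite cover}
The next lemma collects what we need from the klt theory.

\begin{lemma}
Let $(V,B,\M)$ be a projective klt Calabi--Yau g-pair with a dominant map to $Y$.
\begin{enumerate}
\item There are a finite quasi-\'etale cover $V'\to V$ and a contraction $V'\to Y'$ such that $\C(Y')$ is the algebraic closure of $\C(Y)$ in $\C(V')$.
\item If $\M$ descends to $V$, we can arrange that $(V',B')=(V_0,B_0)\times Y_1$ and $Y'=A\times Y_1$. Here $V_0\to A$ is a contraction onto an abelian variety, $K_{Y_1}\sim0$ and $H^1(Y_1,\OO_{Y_1})=0$.
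\end{enumerate}
\end{lemma}

\begin{proof}
After a quasi-\'etale cover, $(V,B)$ has a locally constant fibration, with rationally connected fiber, onto a klt variety $Z$ with $K_Z\equiv0$. This is \cite[Theorem 1.1]{MW} in case (2), and \cite[Theorem 1.1]{MWWZ} in general. The base is projective, being K\"ahler and Moishezon with rational singularities. We have $\C(Y)\subset\C(Z)$ because $Y$ is not uniruled.

We may replace $Z$ by quasi-\'etale covers. So we may assume that $Z$ is canonical. By \cite[Theorem 14]{KL}, we may then assume that $Z=Z_1\times Y'$, with $Y'\rat Y$ generically finite. This proves (1).

By \cite[Corollary 3.6]{GKP}, we may assume that $Y'=A\times Y_1$, where $K_{Y_1}\sim0$ and $Y_1$ has augmented irregularity zero. The monodromy of the fibration fixes an ample line bundle on the fiber, so it is linear. Linear representations of $\pi_1(Y_1)$ have finite image \cite[Theorem 13.6]{GGK}. After an \'etale cover of $Y_1$ the monodromy is therefore trivial on $\pi_1(Y_1)$, which gives (2).
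\end{proof}

Let $(V,D_V)$ be a terminalization of a minimal lc center of a dlt model of $(X,D)$, or of $(X,D)$ itself if this pair is klt. Then $V$ dominates $Y$, $-(K_V+D_V)$ is nef, and every divisor $E$ over $V$ with $a_V(E)\le1$ is a divisor on $V$. Let $V'=V_0\times Y_1\to Y'$ be given by Lemma 4(2). The pair $(V_0,B_0)$ and the variety $Y_1$ are terminal, and
\begin{equation}\label{unram}
\text{every divisor $E$ over $V$ with $a_V(E)\le1$ is unramified in $\C(V')$.}
\end{equation}
We replace $V_0$ and $Y_1$ by small $\Q$-factorializations. This does not affect these properties.

We claim that $\C(Y')/\C(Y)$ is unramified at every prime divisor of $Y$ which is not missed. Apply Lemma 3 with $r=0$, taking for $U$ the complement of the missed divisors in $Y_\reg$. Let $S$ be the source of $W$, realized on a dlt model. It is projective over $U$, it has effective boundary, and it satisfies $(*)$ by Lemma 2. By (F3) it is birational to $V$, with the same log discrepancies. By \eqref{unram}, its normalization $S'$ in $\C(V')$ is quasi-\'etale over $S$. So $S'$ carries a g-pair satisfying $(*)$, and all its vertical prime divisors have multiplicity one over $U$. Every prime divisor on the normalization of $U$ in $\C(Y')$ is the image of one of them. The claim follows.

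Let $X'$ be the normalization of $X$ in the field $\C(X)\otimes_{\C(Y)}\C(Y')$. By the claim, $\nu:X'\to X$ is quasi-\'etale. The induced map $f':X'\rat Y'$ is almost holomorphic with connected fibers. This proves part (1) of the theorem.

\emph{We now write $(X,D)$, $Y$, $f$ for $(X',\nu^*D)$, $Y'$, $f'$.} Thus $Y=A\times Y_1$, and $(*)$ holds by Lemma 1. Over the generic point of the base we have made an \'etale base change. So the new pair has a source $V^*$ with
\begin{equation}\label{source}
\C(V)\subset\C(V^*)=\C(V)\cdot\C(Y)\subset\C(V_0\times Y_1),
\end{equation}
and these finite extensions preserve log discrepancies. In particular, $\C(Y)$ is algebraically closed in $\C(V^*)$.

An lc place $E$, realized on a log resolution, contains a minimal lc center. Functions on $E$ which are algebraic over $\C(Y)$ are regular on the generic fiber, and they restrict injectively to that center. Hence (F3) gives
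\[
\text{$\C(Y)$ is algebraically closed in $\C(X)$ and in $\C(E)$, for every lc place $E$.}\tag{$**$}
\]

\step{4}{Functions on $Y$ which are regular at a given point of $X$}

\begin{lemma}
Let $(X,B,\M)$ be any projective Calabi--Yau g-pair with an almost holomorphic dominant map to $Y$ satisfying $(*)$ and $(**)$. Then for every $x\in X$, the ring $\C(Y)\cap\OO_{X,x}$ has transcendence degree $\dim Y$.
\end{lemma}

\begin{proof}
Conditions $(*)$ and $(**)$ pass to a component $S$ of the reduced boundary of a dlt model. For $(*)$ this is Lemma 2. For $(**)$, an lc place of $S$ is a codimension two stratum on a log resolution of $X$, and its blow-up is an lc place of $X$. By (F2), both conditions also pass to the base of a contraction whose function field contains $\C(Y)$. We use induction on $\dim X$.

\emph{Case 1: the g-pair is klt.} Take a finite cover $V'\to X$ and a morphism $V'\to Y'$ as in Lemma 4(1). The functions $h\in\C(Y')$ which are regular at all preimages of $x$ generate $\C(Y')$. Such an $h$ is integral over $\OO_{X,x}$ and algebraic over $\C(Y)$. By $(**)$, its minimal polynomial over $\C(X)$ has coefficients in $\C(Y)\cap\OO_{X,x}$. The assertion follows.

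\emph{Case 2: $x$ lies on an lc center.} Let $\pi:X_1\to X$ be a $\Q$-factorial dlt model, and let $S$ be a component of $\lfloor B_1\rfloor$ with $x\in\pi(S)$. Let $S\to Z\to X$ be the Stein factorization, and let $z\in Z$ lie over $x$. The map $Z\rat Y$ is dominant and almost holomorphic, so the lemma holds for $Z$. It is therefore enough to show that every $h\in\C(Y)\cap\OO_{Z,z}$ lies in $\OO_{X,x}$.

Let $N$ be the polar divisor of $h$ on $X_1$. The set $\pi(N)$ is disjoint from the general fiber of $X\rat Y$, so it contains no lc center. Choose an effective Cartier divisor $C$ on $X$ which contains no lc center and satisfies $\pi^*C\ge N$. For small $\epsilon>0$, the g-pair $(X_1,B_1+\epsilon(\pi^*C-N),\M)$ is dlt. After adding $\epsilon N$ it is lc, with log canonical divisor trivial over $X$. In this situation the MMP over $X$ with scaling of an ample divisor terminates \cite[Theorem 1.1(3)]{LX}. It changes nothing over $X\setminus\pi(N)$, so it does not contract $S$ or change $Z$. We may thus assume that $-N$ is nef over $X$.

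Every component $\Gamma$ of $N\cap S$ is a vertical divisor on $S$. By Lemma 2(2), $X_1\rat Y$ is defined at the generic point of $\Gamma$, and sends it to the generic point of a divisor $P$. Then $h$ has a pole along $P$, so $h|_S$ has a pole along $\Gamma$. Hence $N$ is disjoint from the fiber of $S$ over $z$. By the negativity lemma \cite[3.39(2)]{KM}, $N$ either contains $\pi^{-1}(x)$ or is disjoint from it. So it is disjoint from it, and $h\in\OO_{X,x}$.

\emph{Case 3: the g-pair is not klt, and $x$ lies on no lc center.} Let $\pi:X_1\to X$ be a $\Q$-factorial dlt model, and put $S=\lfloor B_1\rfloor$. The g-pair $(X_1,B_1-S,\M)$ is klt, with log canonical divisor $\sim_\Q-S$. After running its MMP over $X$, we may assume that $-S$ is semiample over $X$. We still have $S\ne0$, and $\Phi=\pi^{-1}(x)$ is disjoint from $S$.

Let $L$ be the pull-back of an ample divisor on $X$ such that $L-S$ is nef. For small $\delta>0$, the divisor $\delta L-S$ is not pseudo-effective. By (F1), its MMP with scaling of $L$ ends with a Mori fiber space. Every extremal ray which occurs is positive on $S$. Consider the first step, on $X_i$ say, at which a contracted curve $C$ meets $\Phi$. Then $X_1\rat X_i$ is an isomorphism near $\Phi$.

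For some rational $\lambda>0$, the divisor $\lambda L_i-S_i$ is nef and trivial on $C$. It is $\Q$-linearly equivalent to $K_{X_i}+\Delta$, where $(X_i,\Delta)$ is klt and $\Delta$ is big. So it defines a contraction $\psi:X_i\to Z$. The variety $Z$ is of klt type \cite{A}, and the general fiber of $\psi$ is rationally connected \cite{HM}. Hence $\C(Y)\subset\C(Z)$, and $Z\rat Y$ is almost holomorphic.

The morphism $\psi$ contracts $\Phi\cup C$ to a point $z$, and $z\in\psi(S_i)$ because $C$ meets $S_i$. By rigidity, $X\rat Z$ is defined at $x$, so $\OO_{Z,z}\subset\OO_{X,x}$. The assertion holds at $z$, by induction if $\dim Z<\dim X$ and by Case 2 otherwise. So it holds at $x$.
\end{proof}

\step{5}{Construction of $\hat f$}
For a prime divisor $P\subset Y$, let $f^*P$ be the sum of the prime divisors of $X$ with image $P$. By $(*)$, we have $f^*\dv(h)=\dv(f^*h)$ for $h\in\C(Y)^*$. We identify divisors on $A$ and on $Y_1$ with their pull-backs to $Y$.

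Since $H^1(Y_1,\OO_{Y_1})=0$, the group $\Cl(Y_1)$ is finitely generated and $\Cl(Y)=\Cl(A)\oplus\Cl(Y_1)$. Choose a finitely generated group $\Lambda$ of Weil divisors on $Y_1$ which surjects onto $\Cl(Y_1)$. Put
\[
T=\Spec\C[\Lambda],\qquad R=\bigoplus_{L\in\Lambda}H^0(Y_1,L),\qquad \hat X=\Spec_X\bigoplus_{L\in\Lambda}\OO_X(f^*L).
\]
We shall see in Step 7 that $\hat X$ is of finite type.

A missed divisor $P$ satisfies $h^0(Y,kP)=1$ for all $k>0$. By the K\"unneth formula, it is therefore pulled back from $Y_1$. Call a nonzero homogeneous element $s\in R$ \emph{large} if its divisor of zeros $G_s$ is big and contains all missed divisors. Put $X_s=X\setminus\Supp f^*G_s$.

\emph{The open sets $X_s$, for $s$ large, cover $X$, and $X\rat A$ is a morphism.} Let $x\in X$. By Lemma 5, there is a transcendence basis of $\C(Y)$ whose members are regular at $x$. The sum $G$ of their polar divisors is big, and $x\notin\Supp f^*G$. Write $G\sim G_A+L$, where $G_A$ is ample on $A$ and $L\in\Lambda$ is big. The section defining $G$ is a sum of products $s_A\otimes s$. So for one such product, the pull-back of its divisor of zeros avoids $x$. The regular functions on the affine set $\{s_A\neq0\}\subset A$ are then regular at $x$, and $x\in X_s$. Multiplying $s$ by equations of the missed divisors makes it large and does not change $X_s$.

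We obtain a $T$-equivariant morphism $\hat f:\hat X\to A\times\Spec R$. It maps the preimage $\hat X_s$ of $X_s$ to
\[
U=A\times U_1,\qquad U_1=\Spec R[s^{-1}].
\]
Fix any large $s$, of degree $L_0$. We check that $U$ is as in Step 2.

Let $e_j$ be a basis of $\Lambda$, and choose $n$ such that all the divisors $nL_0\pm e_j$ are big. As $K_{Y_1}\sim0$, their multi-section ring is finitely generated \cite[Corollary 1.1.9]{BCHM}. Together with $s^{-1}$ it generates $R[s^{-1}]$, so $U_1$ is of finite type.

Let $U_1^\circ$ be the $T$-torsor defined by $\Lambda$ over $Y_1^\circ=(Y_1)_\reg\setminus G_s$. It is quasi-affine, because $\Lambda$ contains an ample divisor, and its ring of functions is $R[s^{-1}]$. So $U_1$ is normal and contains $U_1^\circ$ with complement of codimension at least two. Since $\Lambda$ surjects onto $\Cl(Y_1)$, we get $\Cl(U_1)=0$. Hence $U$ is locally factorial. Its canonical sheaf is generated by the invariant form $\Omega_Y\wedge dt/t$, where $\Omega_Y$ is the volume form of $Y$.

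Let $E$ be an exceptional divisor of an equivariant resolution of $U$, so that $\ord_E$ is $T$-invariant. Suppose it is trivial on $\C(Y)$. Then on homogeneous elements it is a nonzero linear function of the degree. This is impossible, because it is nonnegative on $R[s^{-1}]$, which has nonzero elements in every degree. So $a_U(E)\ge a_Y(\ord_E|_Y)\ge1$, where the first inequality holds because $(\PP,\partial)$ is lc. Thus $U$ is canonical.

We can now apply Lemma 3 with $Y^\circ=A\times Y_1^\circ$. It gives a model $g:W\to U$ whose source is birational to $V^*\times T$, with the log discrepancies of $V^*\times(\PP,\partial)$. Here $\hat X^\circ$ is the part of $\hat X$ over $X^\circ$, and $X_s\setminus X^\circ$ has codimension at least two.

\step{6}{Flatness}
In this step, ``flat'' means flat over $U$. We use the following observation.
\begin{equation}\label{summand}
\parbox{0.82\textwidth}{If $\phi$ is a proper $U$-morphism and $\mathcal G$ is a flat coherent sheaf, then every coherent sheaf which is a direct summand of $R\phi_*\mathcal G$ is flat.}
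\end{equation}
Indeed, for a closed point $u\in U$, the complex $R\phi_*\mathcal G\otimes^L\C(u)=R\phi_*(\mathcal G\otimes\C(u))$ has no cohomology in negative degrees.

\begin{lemma}
Let $(W,B,\M)$ be any model over $U$ with the source described above. Then $\OO_W(N)$ is flat for every Weil divisor $N$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$.

(a) \emph{The klt case.} Here $W$ is its own source. By \eqref{source}, we can form its normalization $W'$ in $\C(V_0\times U_1)$. If $Q\subset W$ is a prime divisor, then $a_V(\ord_Q|_V)\le a_W(Q)\le1$. So $Q$ is unramified in $W'$, by \eqref{unram}. Thus every prime divisor of $W'$ has log discrepancy at most $1$. Its generic point lies over $U_\reg$, and over $U_\reg$ the pair $(V_0,B_0)\times U_1$ is terminal. Therefore $V_0\times U_1\rat W'$ is a birational contraction over $U$.

Assume first that $N$ is ample over $U$. Let $N'$ be its pull-back to $W'$, and let $N''$ be the round-down of the pull-back of $N'$ to $V_0\times U_1$. The sheaves $\OO(N')$ and $\OO(N'')$ have the same direct image $\mathcal E$ on $U$. The direct image of $\OO_W(N)$ is a direct summand of $\mathcal E$.

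The group $\Cl(V_0\times U_1)$ is a quotient of $\Cl(V_0\times Y_1)=\Cl(V_0)\oplus\Cl(Y_1)$ in which the second summand maps to zero. So $N''$ is linearly equivalent to the pull-back of a divisor $N_0$ on $V_0$, which is big over $A$. Hence $\mathcal E$ is the pull-back of $\alpha_*\OO(N_0)$, where $\alpha:V_0\to A$.

By (F1), we may compute $\alpha_*\OO(N_0)$ on a minimal model of $N_0$ over $A$. This model is $\Q$-factorial klt. It is flat over $A$, by Lemma 1 for $V_0\to A$ and (F4). On it, $\OO(N_0)$ is Cohen--Macaulay by (F5), hence flat over the smooth variety $A$. Its higher direct images vanish by (F1). So $\alpha_*\OO(N_0)$ is locally free.

We have shown that $\OO_W(N)$ has a locally free direct image whenever $N$ is ample over $U$. For arbitrary $N$, we apply this to $N+kL$ with $L$ ample Cartier and $k\gg0$, and conclude that $\OO_W(N)$ is flat.

(b) \emph{Passing to a dlt model.} Let $\pi:W_1\to W$ be a $\Q$-factorial dlt model. It is a model over $U$ with the same source. Write $K_{W_1}+\Xi=\pi^*K_W$, and put
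\[
\Theta=(1-\epsilon)B_1+\epsilon\Xi-\{\pi^*N\}.
\]
All exceptional divisors have coefficient one in $B_1$. So for small $\epsilon>0$, $\Theta$ is effective and $(W_1,\Theta,(1-\epsilon)\M)$ is klt. Its log canonical divisor is numerically equivalent to $\lfloor\pi^*N\rfloor$ over $W$. By (F1),
\begin{equation}\label{descent}
R\pi_*\OO_{W_1}(\lfloor\pi^*N\rfloor)=\OO_W(N).
\end{equation}

(c) \emph{Flatness along $\lfloor B\rfloor$.} As $W$ is $\Q$-factorial, we have $\pi^{-1}(\lfloor B\rfloor)\subset\lfloor B_1\rfloor$. By \eqref{summand} and \eqref{descent}, we may therefore assume that the g-pair is dlt.

Let $S$ be a component of $\lfloor B\rfloor$. Then $(W,S)$ is plt, so there is a small $\Q$-factorialization $\rho:S'\to S$. We claim that $S'$ is a model over $U$ with the same source. It has connected fibers because the source does, and it satisfies $(*)$ by Lemma 2(1). By Lemma 2(2), a vertical divisor of $S$ dominates a divisor $P$ on a terminalization of $U$, and $P$ is also the image of a divisor of $W$. So $P$ is a divisor on $U$. This proves the claim, and the induction hypothesis applies to $S'$.

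Move $N$ so that its support does not contain $S$, and put $\mathcal Q=\OO_W(N)/\OO_W(N-S)$. By (F5), this is a Cohen--Macaulay sheaf of rank one on $S$. At codimension one points of $S$, the pair $(W,S)$ is a cyclic quotient of a smooth pair. A computation there gives $\mathcal Q=\OO_S(\lfloor N|_S\rfloor)$ and $\{N|_S\}\le\Diff_S(0)$. Apply Kawamata--Viehweg vanishing on $S'$, with the transform of $\Diff_S(0)-\{N|_S\}$ as boundary. We get
\[
\mathcal Q=R\rho_*\OO_{S'}(\lfloor\rho^*(N|_S)\rfloor).
\]
So $\mathcal Q$ is flat, by induction and \eqref{summand}.

This holds for every $N$. Hence $\OO_W(N)/\OO_W(N-mS)$ is flat, where $m>0$ is such that $mS$ is Cartier. A local equation of $mS$ then acts surjectively on $\Tor_1^{\OO_U}(\OO_W(N),\C(u))$. By Nakayama's lemma and the local criterion, $\OO_W(N)$ is flat at all points of $S$.

(d) \emph{Flatness everywhere.} By (a) and (b), we may assume that $\lfloor B\rfloor$ has a component $S$. It is horizontal, so $K_W+B-S+\M_W\sim_\Q-S$ is not pseudo-effective over $U$. By (F1), there is a $(-S)$-MMP over $U$ ending with a Mori fiber space. It does not contract $S$, and all its terms are models over $U$ with the same source. We use descending induction along this program. Let $\phi:W\to Z$ be its first contraction, so that $S$ is $\phi$-ample.

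By (c), we need only prove flatness off $S$. So we may add multiples of $S$ to $N$, and assume that
\[
N\equiv_Z-tS,\qquad 0\le t<1 .
\]
Then $N-(K_W+B-S+\M_W)$ is $\phi$-ample, and $R\phi_*\OO_W(N)=\phi_*\OO_W(N)$ by (F1).

Put $\mathcal T_j=\Tor_j^{\OO_U}(\OO_W(N),\C(u))$. For $j\ge1$ the support of $\mathcal T_j$ is disjoint from $S$, by (c). So this support is finite over $Z$, and $\mathcal T_j$ has no higher direct images. The hypercohomology spectral sequence gives
\[
\phi_*\mathcal T_1=\mathcal H^{-1}\bigl(R\phi_*(\OO_W(N)\otimes^L\C(u))\bigr)=\Tor_1^{\OO_U}(\phi_*\OO_W(N),\C(u)).
\]
Moreover, $\phi_*\mathcal T_1=0$ implies $\mathcal T_1=0$. It is therefore enough to prove that $\phi_*\OO_W(N)$ is flat. There are three cases.

If $\phi$ is divisorial, then $N\ge\phi^*\phi_*N$ by the negativity lemma. So $\phi_*\OO_W(N)=\OO_Z(\phi_*N)$, which is flat by descending induction.

If $\phi$ is small, let $\phi^+:W^+\to Z$ be the flip. By (F1), there is a klt pair on $W$ whose log canonical divisor is trivial over $Z$. Its transform on $W^+$ has the same properties. The divisor $N^+\equiv_Z-tS^+$ is nef over $Z$. So $\phi_*\OO_W(N)=R\phi^+_*\OO_{W^+}(N^+)$, which is flat by descending induction and \eqref{summand}.

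Finally, let $\phi$ be a Mori fiber space. If $t>0$, then $\phi_*\OO_W(N)=0$. If $t=0$, then locally over $Z$ the class of $N$ has some finite order $m$. Let
\[
W^\flat=\Spec_W\bigoplus_{j=0}^{m-1}\OO_W(jN)
\]
be the associated quasi-\'etale cover, which is klt. Let $\phi^\flat:W^\flat\to Z^\flat$ be the Stein factorization of $W^\flat\to Z$. Each $jN$ is numerically trivial over $Z$, so the vanishing above gives $R\phi^\flat_*\OO_{W^\flat}=\OO_{Z^\flat}$. Hence $Z^\flat$ has rational singularities \cite[Theorem 1]{Kov}.

The subscheme $S^\flat\subset W^\flat$ with structure sheaf $\bigoplus_j\OO_W(jN)/\OO_W(jN-S)$ is supported on a relatively ample divisor. So it maps onto $Z^\flat$. For a proper surjection onto a variety with rational singularities, the map $\OO_{Z^\flat}\to R\phi^\flat_*\OO_{S^\flat}$ splits \cite[Theorem 2.12]{Bh}.

We check that $S^\flat$ is flat. Along $S$, both $\OO_W(jN)$ and $\OO_W(jN-S)$ are flat by (c), and their restrictions to the fibers over $U$ are Cohen--Macaulay by (F5). The divisor $S$ contains no component of a fiber, because its transform on a dlt model is flat by the proof of (c). So the inclusion of the second sheaf in the first remains injective on fibers, and the quotient is flat.

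By \eqref{summand}, $\OO_{Z^\flat}$ is flat. So is its direct summand $\phi_*\OO_W(N)$.
\end{proof}

\step{7}{The fibers}
We return to the model $g:W\to U$ of Step 5. By Lemma 6, $g$ is flat, so its fibers are Cohen--Macaulay. Let $d$ be their dimension. For a resolution $\tilde U\to U$, the scheme $\tilde W=W\times_U\tilde U$ is integral and Cohen--Macaulay. Let $\tilde g:\tilde W\to\tilde U$ be the projection.

\emph{The fibers of $g$ are reduced.} Let $F$ be a component of a fiber $W_u$, and let $x\in F$ be general. Choose $d$ functions near $x$ which restrict to local coordinates on $F$. With $g$, they define a map $q$ to $U\times\mathbb A^d$. It is quasi-finite at $x$, and it is flat there by the fiberwise criterion.

Choose $\tilde U$ with a prime divisor $P$ over $u$. Let $v$ be the valuation of a divisor lying over $F\times P$ on the normalization of $\tilde W$. Its center on $W$ is $F$, and it restricts to a multiple of $\ord_{P\times\mathbb A^d}$. By $(*)$ and the ramification formula,
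\[
a_U(v|_U)\le a_W(v)\le a_{(W,0)}(v)=a_U(v|_U)-v(\Ram(q)).
\]
So $F\not\subset\Supp\Ram(q)$. Near $x$, the map $q$ is therefore flat, quasi-finite and \'etale in codimension one. After henselization its discriminant is a unit, so it is \'etale. Thus $g$ is smooth at the generic points of all fibers. It follows that the fibers are reduced and that $\tilde W$ is normal.

Define $\tilde B$ by requiring that $K_{\tilde W/\tilde U}+\tilde B+\M_{\tilde W}$ be the pull-back of $K_{W/U}+B+\M_W$. Since $g$ is smooth at the generic points of its fibers, $\tilde B$ is effective. Let $\Sigma$ be an snc divisor on an open subset of $\tilde U$. The log discrepancy of $(\tilde W,\tilde B+\tilde g^*\Sigma,\M)$ at a valuation $v$ is
\begin{equation}\label{lc}
a_W(v)-a_U(v|_U)+a_{(\tilde U,\Sigma)}(v|_U)\ge0 .
\end{equation}
So this g-pair is lc.

\emph{The ample model $\bar X$ of $H_W$ over $U$ is flat with reduced fibers.} Let $\psi:\tilde W\to\tilde Z$ be the ample model of $H_W$ over $\tilde U$. It is birational. Let $\tilde u\in\tilde U$ lie over $u$, and take for $\Sigma$ the union of the coordinate hyperplanes at $\tilde u$. The components of $\tilde W_{\tilde u}=W_u$ are lc centers of the g-pair in \eqref{lc}. So the reduced fiber $\Phi$ of $\tilde Z$ over $\tilde u$ is a union of lc centers of the induced g-pair on $\tilde Z$. Such a union is Du Bois \cite[Theorem 1.6]{LX}, hence seminormal. As $W_u$ is reduced and $W_u\to\Phi$ has connected fibers, we get $\psi_*\OO_{W_u}=\OO_\Phi$.

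For large and divisible $k$, the map
\[
\tilde g_*\OO_{\tilde W}(kH_W)\otimes\C(\tilde u)\longrightarrow H^0(\Phi,kH_W)=H^0(W_u,kH_W)
\]
is therefore surjective. The reduced fibers form a bounded family, so the bound on $k$ can be chosen independent of $\tilde u$. By cohomology and base change, the map is bijective and $h^0(W_u,kH_W)$ does not depend on $u$. By Grauert's theorem, $g_*\OO_W(kH_W)$ is locally free and commutes with base change. Hence $\bar X\to U$ is flat, its fibers are the reduced schemes $\Phi$, and $\bar X\times_U\tilde U=\tilde Z$ is normal.

\emph{The scheme $\hat X_s$ is an open subset of $\bar X$.} By Lemma 3, $\bar X=\Proj_U\mathcal S$, where $\mathcal S$ is the direct image of $\bigoplus_k\OO_{\hat X^\circ}(kH)$, with $k$ divisible. Cover $X_s$ by affine sets $X_\sigma=\{\sigma\ne0\}$, where $\sigma\in H^0(X,kH)$, each lying over an affine open subset of $A$. Since $X_s\setminus X^\circ$ has codimension at least two, the coordinate ring of the corresponding chart of $\bar X$ is
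\[
\bigoplus_{L\in\Lambda}H^0(X_\sigma\cap X^\circ,f^*L)=\bigoplus_{L\in\Lambda}H^0(X_\sigma,f^*L).
\]
This is the coordinate ring of $\hat X$ over $X_\sigma$, as claimed.

In particular, $\hat X$ is a normal variety. The same equality shows that $\hat X_s\setminus\hat X^\circ$ has codimension at least two, so $\hat X\to X$ is a quasi-torsor. On $\hat X_s$, the divisor $K_{\hat X}+\hat D$ is $\Q$-Cartier and $\M$ descends. By \eqref{lc} and (F4), the base change of $(\hat X_s,\hat D)\to U$ to $\tilde U$ is locally stable. The morphism $(\hat X_s,\hat D)\to U$ is flat and has the same fibers, so it is locally stable too.

Finally, let $\hat Y$ be the image of $\hat f$. By flatness, it is an open subset of a finite union of the varieties $U$. So it is locally factorial and canonical, with $K_{\hat Y}\sim0$. Let $Y^*\subset Y^\circ$ be a dense open set over which $f$ is proper and the torsor is trivial. Over $Y^*\times T$ we have $\hat f=f\times\mathrm{id}_T$. This proves parts (2) and (3). \qed

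\begin{proof}[Proof of Corollary 1]
The map $f$ is almost holomorphic because $X$ is smooth. By purity, $\nu$ is \'etale. So $p$ is a principal bundle and $\hat X$ is smooth. As $\hat f$ is faithfully flat, $\hat Y$ is smooth, and its volume form is $T$-invariant. Now divide $\hat f$ by $T$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
We keep the notation of Steps 5--7. Let $P\subset Y_1$ be the sum of the missed divisors, and let $L$ be ample on $Y_1$. The numbers $h^0(Y_1,L+jP)\le h^0(X,f^*L)$ are bounded in $j$. So $\kappa_\sigma(P)=0$ and $P=N_\sigma(P)$. For $j\gg0$, a minimal model $Y_1^+$ of the big divisor $L+jP$ therefore contracts exactly the components of $P$. Put $Y^+=A\times Y_1^+$.

Let $G$ be an effective ample divisor on $Y_1^+$. Choose $s$ such that $G_s$ is the sum of $P$ and the strict transform of $G$. Then $s$ is large, and $Y_1\setminus G_s$ is isomorphic in codimension one to the affine variety $Y_1^+\setminus G$. Since $Y_1^+$ is $\Q$-factorial, $U\to Y^+\setminus G$ is a geometric quotient by $T$ with finite stabilizers. It is a torsor over the locally factorial locus.

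The morphism $\bar X\to U$ is projective, equivariant and flat, with reduced fibers. So $\bar X/T=\Proj\mathcal S^T$ is equidimensional over $Y^+\setminus G$, and it is flat with reduced fibers over the locally factorial locus. The algebras $\mathcal S^T$ are the direct images of $\bigoplus_k\OO_{X^\circ}(kH)$. As $G$ varies they glue, and they define a projective morphism $X^+\to Y^+$.

The powers of a relatively ample line bundle have the same sections on $\bar X$ as on $\hat X^\circ$. So $\bar X\setminus\hat X^\circ$ contains no divisor. Hence $X^\circ$ has complement of codimension at least two both in $\bar X/T$ and in $X_s$. Every prime divisor of $X$ meets one of these sets $X_s$, so $X^+$ and $X$ are isomorphic in codimension one.
\end{proof}

\begin{proof}[Proof of Corollary 3]
No divisor of $Y$ is missed. This is clear when $f$ is a morphism. When the Picard number is one, it holds because a missed divisor cannot be ample. So the extension $\C(Y')/\C(Y)$ of Step 3 is unramified over $Y_\reg$, and hence trivial. Then $A$ is a point and $Y_1$ is isomorphic to $Y$ in codimension one, so $R$ can be computed on $Y$.

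In both cases, $X$ is covered by the sets $X_s$ with $G_s$ ample on $Y$. For such $s$, the map $f$ is a morphism from $X_s$ to the affine variety $Y\setminus G_s$. Since $Y$ is locally factorial, $U\to Y\setminus G_s$ is a torsor, and $\hat X_s\to U$ is the base change of $f$. Local stability descends along this torsor.
\end{proof}

\begin{example}
We use the standard description of a flop by a $\mathbb G_m$-action (cf.\ \cite{T}). Let $Y\subset\PP^4\times\PP^4$ be a general intersection of five divisors of type $(1,1)$, with hyperplane classes $H_1$ and $H_2$. It is a simply connected Calabi--Yau threefold of Picard number two. Each projection contracts finitely many lines, with normal bundle $\OO(-1)^{2}$, to the nodes of a determinantal quintic.

Let $X_0=\PP_Y(\OO(H_1)\oplus\OO(H_2))$, and let $D_i$ be the section given by the quotient $\OO(H_i)$. The tautological bundle defines a small contraction $X_0\to X_1$. Its exceptional curves are the $H_i$-trivial lines in $D_i$, for $i=1,2$, and they have normal bundle $\OO(-1)^{3}$. Let $X\to X_1$ be the other small resolution, which replaces these lines by planes. Then $X$ is a smooth, simply connected projective fourfold. The transform of $D_1+D_2$ is a smooth anticanonical divisor.

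The fiberwise action of $\mathbb G_m$ on $X_0$ induces an action on $X$. On each exceptional plane, the closures of the nontrivial orbits are the lines through one point. A morphism from $X$ representing the MRC fibration would be invariant, so it would contract these planes and factor through $X_1$. It would then induce a birational morphism from $Y$ which contracts both extremal rays. This is impossible.
\end{example}

\begin{thebibliography}{99}
\bibitem{A} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).
\bibitem{BFPT} F. Bernasconi, S. Filipazzi, Zs. Patakfalvi, N. Tsakanikas, \emph{A strong counterexample to the log canonical Beauville--Bogomolov decomposition}, with an appendix by N. M\"uller, arXiv:2407.17260.
\bibitem{Bh} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012).
\bibitem{B} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).
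\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem{BZ} C. Birkar, D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).
\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem{BM} L. Braun, J. Moraga, \emph{Iteration of Cox rings of klt singularities}, J. Topol. 17 (2024).
\bibitem{CCM} F. Campana, J. Cao, S. Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. 8 (2021).
\bibitem{CP} F. Campana, M. P\u aun, \emph{Orbifold generic semi-positivity: an application to families of canonically polarized manifolds}, Ann. Inst. Fourier 65 (2015).
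\bibitem{Cao} J. Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem{CH} J. Cao, A. H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).
\bibitem{Dr} S. Druel, \emph{Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle}, Math. Z. 267 (2011).
\bibitem{F} S. Filipazzi, \emph{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa 21 (2020).
\bibitem{FS} S. Filipazzi, R. Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma 11 (2023).
\bibitem{G} Y. Gongyo, \emph{On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}, Math. Res. Lett. 18 (2011).
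\bibitem{GGK} D. Greb, H. Guenancia, S. Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. 23 (2019).
\bibitem{GKP} D. Greb, S. Kebekus, T. Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. 70 (2016).
\bibitem{HM} C. Hacon, J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).
\bibitem{HX} C. Hacon, C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).
\bibitem{K1} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem{K2} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.
\bibitem{KL} J. Koll\'ar, M. Larsen, \emph{Quotients of Calabi--Yau varieties}, Progr. Math. 270 (2009); numbering as in arXiv:math/0701466.
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
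\bibitem{Kov} S. Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. 102 (2000).
\bibitem{LX} J. Liu, L. Xie, \emph{Semi-ampleness of NQC generalized log canonical pairs}, Adv. Math. 427 (2023); arXiv:2210.01731.
\bibitem{MW} S. Matsumura, J. Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.
\bibitem{MWWZ} S. Matsumura, J. Wang, X. Wu, Qimin Zhang, \emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs}, arXiv:2506.23218.
\bibitem{N} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.
\bibitem{T} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\bibitem{Z} Qi Zhang, \emph{On projective varieties with nef anticanonical divisors}, Math. Ann. 332 (2005).
\end{thebibliography}

\end{document}
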